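# A short proof of the Riesz transform characterization of weighted Hardy spaces associated with elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prisuelos-Arribas proved that the weighted Hardy spaces defined by the heat conical square function and by the Riesz transform of a complex elliptic operator coincide. We give a short proof in the full range of weights and exponents. The main step localizes Kato's $L^2$ estimate to sawtooth regions by one integration by parts. We use no molecules, no Calderón–Zygmund decomposition, and no interpolation of tent, Hardy or Sobolev spaces.

## 1. Introduction

Let $L=-\operatorname{div}A\nabla$ on $\mathbb R^n$, where $A$ is a bounded, measurable, uniformly elliptic complex matrix. Let $(p_-,p_+)$ and $(q_-,q_+)$ be the maximal open intervals of exponents $p>1$ for which $e^{-t^2L}$ and $t\nabla e^{-t^2L}$, respectively, are uniformly bounded on $L^p$. Then $q_-=p_-<2<q_+\le p_+$ [A].

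Throughout Sections 1–5, fix $w\in A_\infty$ and an exponent $q$ with
$$p_-r_w<q<q_+/s_w,\qquad r_w=\inf\{r\ge1:w\in A_r\},\qquad s_w=\inf\{s\ge1:w\in RH_{s'}\}.$$
Let $\widehat p_-$ be the infimum of the exponents $p\ge1$ for which $e^{-t^2L}$ is uniformly bounded on $L^p(w)$. One has $\widehat p_-\le p_-r_w$ [AM3], so
$$p_w:=\max\Big\{r_w,\ \frac{nr_w\widehat p_-}{nr_w+\widehat p_-}\Big\}<q .$$

For a ball $B$, write
$$\langle g\rangle_{a,B,w}=\Big(\frac1{w(B)}\int_B|g|^aw\Big)^{1/a},$$
and omit $w$ when $w=1$. For $F$ on $\mathbb R^n\times(0,\infty)$, put
$$\mathcal A^rF(x)=\Big(\int_0^r\langle F(\cdot,t)\rangle_{2,B(x,t)}^2\,\frac{dt}t\Big)^{1/2},\qquad \mathcal A=\mathcal A^\infty .$$
Finally, set
$$Q_{\alpha,t}=(t^2L)^\alpha e^{-t^2L},\qquad S_mf=\mathcal A(Q_{m,t}f),\qquad S=S_1,\qquad R=\nabla L^{-1/2}.$$
For $T=S$ or $T=R$, the Hardy space $H^p_{T,q}(w)$ is the completion of $\{f\in L^q(w):Tf\in L^p(w)\}$ under $\|Tf\|_{L^p(w)}$.

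**Theorem 1.** *For every $f\in L^q(w)$:*

*(a) $\|S_mf\|_{L^p(w)}\lesssim\|Rf\|_{L^p(w)}$ if $p_w<p<p_+/s_w$ and $m\ge1$ is an integer.*

*(b) $\|Rf\|_{L^p(w)}\lesssim\|Sf\|_{L^p(w)}$ if $0<p<q_+/s_w$.*

*Consequently, $H^p_{S,q}(w)=H^p_{R,q}(w)$ with equivalent norms for $p_w<p<q_+/s_w$.*

### Previous work

The identification is Theorem 1.2 of Prisuelos-Arribas [P]. Part (a) with $m=1$ and part (b) are the two one-sided estimates of [P, §9], with the same ranges.

The case $w=1$ is due to Hofmann, Mayboroda and McIntosh [HMM]. It builds on the solution of the Kato problem [AHLMT] and on Auscher's Calderón–Zygmund decomposition of Sobolev functions [A]. Later treatments of estimates of type (a), for degenerate operators [ACMP] and for unweighted systems [AE], also use that decomposition. Related characterizations appear in [LYYY]. I know of no earlier proof of the full weighted theorem that is simpler than the one in [P].

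### What is new

The contribution of this paper is the proof.

| | Proof in [P] | Proof here |
|---|---|---|
| (a) | Extension of the weighted bounds for $S$ down to $\widehat p_-$; the weighted reverse Riesz inequality; a weak-type estimate by Calderón–Zygmund decomposition and contour integrals; interpolation of weighted Sobolev spaces | One unweighted $L^2$ estimate (Lemma 3) and one pointwise maximal bound (Lemma 4) |
| (b) | Molecular decomposition; estimates for $R$ on molecules; the identification $H^p_{S,q}(w)=L^p(w)$; complex interpolation of weighted tent and Hardy spaces | Duality with the unweighted case of (a) for $L^*$ |

In both parts, the weights are handled by the same stopping time and by extrapolation. Extrapolation is also used in [P]. Our proof of Theorem 1 uses no result from [P] or its predecessors [MP1, MP2]. It assumes no square function estimate and no reverse Riesz inequality outside $L^2$.

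The new ingredient is Lemma 3. Integration by parts on sawtooth regions is classical [FS]. It is used in [HM, §6] to control the square function of $t\nabla e^{-t^2L}u$ by a maximal function of $e^{-t^2L}u$. We need an estimate one derivative higher, where the energy identity is unavailable because $A$ need not be Hermitian. We test against a solution of the backward adjoint equation instead.

The other ideas are known. The stopping time comes from [CMS]. Extrapolation of conical square functions from $p=2$ is used in [AHM, MP1], and subordination is used in [P, §9]. Lemma 4 combines the weighted Poincaré–Sobolev inequality (see [FKS]) with a standard maximal estimate (compare [HKMP]). We prove all three lemmas.

## 2. Background

We write $(f,g)=\int f\cdot\bar g\,dx$, and $L^\infty_c$ for the bounded functions with compact support.

If $\omega\in A_\ell$, then for every ball $B$ and every measurable $X\subset B$,
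$$\langle g\rangle_{1,B}\lesssim\langle g\rangle_{\ell,B,\omega},\qquad \Big(\frac{|X|}{|B|}\Big)^\ell\lesssim\frac{\omega(X)}{\omega(B)}.\tag{1}$$
The uncentred maximal operator $M$ is bounded on $L^p(w)$ for $p>r_w$. Its analogue $M_w$ for the measure $w\,dx$ is bounded on $L^p(w)$ for $p>1$. With $\omega_t(y)=\langle\omega\rangle_{1,B(y,t)}$, Fubini's theorem gives
$$\int(\mathcal AF)^2\omega=\iint|F(y,t)|^2\,\omega_t(y)\,\frac{dy\,dt}t.\tag{2}$$

We quote four further facts. The first three apply equally to $L^*$, and $p_-(L^*)=(p_+)'$.

**(F1) $L^2$ theory.** The domain of $L^{1/2}$ is $W^{1,2}$, and $\|L^{1/2}u\|_2\approx\|\nabla u\|_2$ [AHLMT]. The operator $L$ is injective, has a bounded holomorphic functional calculus, and satisfies
$$\int_0^\infty\|L^{1/2}e^{-sL}g\|_2^2\,ds\lesssim\|g\|_2^2$$
[A, Ch. 2]. It has maximal regularity: the map $h\mapsto L\int_0^\infty e^{-\sigma L}h(\cdot+\sigma)\,d\sigma$ is bounded on $L^2((0,\infty);L^2)$ [dS].

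**(F2) Off-diagonal estimates** [AM3, Definitions 3.1–3.2, Propositions 3.3–3.4]. Let $m\ge0$ be an integer. Take either $T_t=Q_{m,t}$ and $p_-<a\le b<p_+$, or $T_t=t\nabla Q_{m,t}$ and $p_-<a\le b<q_+$. For closed sets $X,Y$,
$$\|1_XT_t1_Y\|_{L^a\to L^b}\lesssim t^{n/b-n/a}e^{-c\operatorname{dist}(X,Y)^2/t^2}.\tag{3}$$
Summing over annuli gives, for a ball $B$ of radius $r\in[t,5t]$,
$$\langle T_tg\rangle_{b,B}\lesssim\sum_{j\ge1}e^{-c4^j}\langle g\rangle_{a,2^jB}.\tag{4}$$
The weighted version is as follows. For $\widehat p_-<a\le q$ there is $\theta>0$ such that, for every ball $B$ of radius $r\ge t$,
$$\langle e^{-t^2L}g\rangle_{q,B,w}\lesssim(r/t)^\theta\sum_{j\ge1}e^{-c4^j}\langle g\rangle_{a,2^jB,w}.\tag{5}$$
Summation over annuli also defines these operators on constants. One has $e^{-sL}1=1$ [A, Ch. 2], and hence $\nabla e^{-sL}1=0$ and $Le^{-sL}1=0$.

**(F3) Operators on $L^q(w)$** [AM3, Proposition 3.4, Theorem 5.2]. The operators $R$ and $Q_{m,t}$, for integers $m\ge0$, extend boundedly to $L^q(w)$, uniformly in $t$. These extensions give Theorem 1 its meaning. By truncation and Fatou's lemma, (4) and (5) hold for $g\in L^q(w)$ and for $g\in L^2+\mathbb C$.

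**(F4) Extrapolation.** Let $0<p_1<b<\infty$. Suppose a family of pairs $(\Phi,\Psi)$ of nonnegative functions satisfies
$$\int\Phi^{p_1}\omega\lesssim\int\Psi^{p_1}\omega\qquad\text{for every }\omega\in RH_{(b/p_1)'},$$
with a constant controlled by the Muckenhoupt and reverse Hölder constants of $\omega$. Then $\|\Phi\|_{L^p(w)}\lesssim\|\Psi\|_{L^p(w)}$ for $0<p<b/s_w$.

This is [AM1, Theorem 4.9] with a sufficiently small lower exponent. Truncating $\Phi$ removes any a priori finiteness assumption.

### Two elementary consequences

*Subordination.* Write $\kappa=\sqrt{1+\sigma^2}$. The identity $\int_0^\infty e^{-\sigma^2z}d\sigma=\frac12\sqrt{\pi/z}$ and the functional calculus give, for $\alpha>0$,
$$Q_{\alpha,t}=\frac2{\sqrt\pi}\int_0^\infty\kappa^{-2\alpha-1}\,Q_{\alpha+1/2,\,\kappa t}\,d\sigma.\tag{6}$$
Taking $\alpha=1/2$ shows that $Q_{1/2,t}$ is also uniformly bounded on $L^q(w)$.

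*Approximation.* For an integer $m\ge1$, let
$$C_\varepsilon=c_m\int_\varepsilon^{1/\varepsilon}Q_{m,t}Q_{1,t}\,\frac{dt}t,\qquad c_m^{-1}=\int_0^\infty t^{2m+2}e^{-2t^2}\,\frac{dt}t .$$
By Calderón's formula, $C_\varepsilon\to I$ strongly on $L^2$ as $\varepsilon\to0$. Integration by parts gives
$$C_\varepsilon=P(\varepsilon^2L)e^{-2\varepsilon^2L}-P(\varepsilon^{-2}L)e^{-2\varepsilon^{-2}L}$$
for a polynomial $P$. So $C_\varepsilon$ is uniformly bounded on $L^q(w)$. Since $L_c^\infty$ is dense in both $L^q(w)$ and its dual $L^{q'}(w^{1-q'})$,
$$C_\varepsilon f\to f\quad\text{weakly in }L^q(w),\text{ for every }f\in L^q(w).\tag{7}$$
For $f\in L^\infty_c$, the function $C_\varepsilon f$ belongs to the subspace
$$V=L^q(w)\cap L^{1/2}(W^{1,2}).$$
Thus $V$ is weakly dense, and therefore dense, in $L^q(w)$.

## 3. Three lemmas

**Lemma 2 (stopping time).** *Let $F$ and $H\ge0$ be measurable. Suppose that every ball $B$, of radius $r$, satisfies*
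$$|\{x\in B:\mathcal A^rF(x)\le H(x)\}|\ge|B|/4.$$
*Then, for every $\omega\in A_\infty$ and every measurable $F'$,*
$$\int(\mathcal AF)^2\omega\lesssim\int H^2\omega,\qquad \iint|F||F'|\,\frac{dy\,dt}t\lesssim\int H\,\mathcal AF'\,dx .$$

*Proof.* Let $\tau(x)=\sup\{r\ge0:\mathcal A^rF(x)\le H(x)\}$. By monotone convergence, $\mathcal A^{\tau(x)}F(x)\le H(x)$. By hypothesis, $\tau\ge t$ on at least a quarter of each ball $B(y,t)$. Hence (1) and Fubini's theorem give, for $\Phi\ge0$,
$$\iint\Phi\,\omega_t\,\frac{dy\,dt}t\lesssim\int\Big(\int_0^{\tau(x)}\langle\Phi(\cdot,t)\rangle_{1,B(x,t)}\frac{dt}t\Big)\omega(x)\,dx .$$
For the first claim, take $\Phi=|F|^2$ and use (2). For the second, take $\Phi=|F||F'|$ and $\omega=1$, and use Cauchy–Schwarz. ∎

For a function $v(y,s)$, write $\mathsf Dv=(\nabla_yv,\sqrt s\,\partial_sv)$. For $u\in L^2$, set
$$U(s)=e^{-sL}u,\qquad Nu(x)=\sup_{s>0}\,\langle\mathsf DU(s)\rangle_{2,B(x,3\sqrt s)} .$$

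**Lemma 3 (Kato's estimate on a sawtooth).** *Let $u\in L^2$ and $F(\cdot,t)=tLe^{-t^2L}u$. Let $E$ be a measurable subset of a ball $B$ of radius $r$. If $Nu\le\lambda$ on $E$, then*
$$\int_E(\mathcal A^rF)^2\,dx\lesssim\lambda^2|B|.$$

*Proof.* We may assume that $E$ is nonempty.

*Step 1: the cutoff.* For $\varepsilon>0$, put $d(y)=\operatorname{dist}(y,E)+\varepsilon$ and
$$\delta(y,s)=\max\Big\{\frac{d(y)}{\sqrt s},\frac{\sqrt s}r\Big\},\qquad Z=\{1\le\delta\le2\},\qquad Z'=\{\tfrac12\le\delta\le\tfrac52\}.$$
Denote the slices of these sets at height $s$ by $Z_s$ and $Z'_s$. On $Z'$ we have $d(y)\le25r/4$, and one of the two ratios defining $\delta$ lies in $[\frac12,\frac52]$. Therefore
$$\int_0^\infty1_{Z'}(y,s)\,\frac{ds}s\lesssim1_{8B}(y).\tag{8}$$
Let $\chi=\min\{1,(2-\delta)_+\}$. This function is Lipschitz and compactly supported in $\mathbb R^n\times(0,\infty)$. Since $|\nabla\delta|\le s^{-1/2}$ and $|\partial_s\delta|\le\delta/(2s)$,
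$$|\nabla\chi|\le s^{-1/2}1_Z,\qquad|\partial_s\chi|\le s^{-1}1_Z .$$
By Fubini's theorem and the substitution $s=t^2$,
$$\int_E(\mathcal A^rF)^2\le\frac12\iint_{\operatorname{dist}(y,E)<\sqrt s<r}|\partial_sU|^2\,dy\,ds .$$
On this region, $\chi\to1$ as $\varepsilon\to0$. By Fatou's lemma and duality, it suffices to prove, uniformly in $\varepsilon$, that
$$\Big|\iint\chi\,\partial_sU\,\bar h\,dy\,ds\Big|\lesssim\lambda|B|^{1/2}\tag{9}$$
for all $h\in C_c^\infty(\mathbb R^n\times(0,\infty))$ with $\iint|h|^2=1$.

*Step 2: the adjoint solution.* Let
$$z(s)=\int_0^\infty e^{-\sigma L^*}h(s+\sigma)\,d\sigma,\qquad s\ge0.$$
Then $z$ is smooth with values in the domain of $L^*$, and $L^*z-\partial_sz=h$. We claim that
$$\iint\big(|\partial_sz|^2+|L^*z|^2\big)\,dy\,ds+\|\nabla z(0)\|_2^2\lesssim1.\tag{10}$$
The double integral is bounded by maximal regularity. Next, for $g\in W^{1,2}$, (F1) gives
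$$|(z(0),L^{1/2}g)|=\Big|\int_0^\infty(h(\sigma),L^{1/2}e^{-\sigma L}g)\,d\sigma\Big|\lesssim\|g\|_2 .$$
So $\|(L^*)^{1/2}z(0)\|_2\lesssim1$, and Kato's estimate for $L^*$ completes the proof of (10).

*Step 3: integration by parts.* Since $h=L^*z-\partial_sz$ and $\partial_sU=-LU$,
$$\begin{aligned}\iint\chi\,\partial_sU\,\bar h
&=\int_0^\infty\big[(\chi\partial_sU,L^*z)+(LU,\chi\partial_sz)\big]\,ds\\
&=\iint\big[A\nabla(\chi\partial_sU)\cdot\overline{\nabla z}+A\nabla U\cdot\overline{\nabla(\chi\partial_sz)}\big].\end{aligned}$$
The two terms in which no derivative falls on $\chi$ add up to $\chi\,\partial_s(A\nabla U\cdot\overline{\nabla z})$. Integrating this by parts in $s$ gives
$$\iint\chi\,\partial_sU\,\bar h=\iint\big[\partial_sU\,A\nabla\chi\cdot\overline{\nabla z}+\overline{\partial_sz}\,A\nabla U\cdot\nabla\chi-\partial_s\chi\,A\nabla U\cdot\overline{\nabla z}\big].$$
The right side is bounded in modulus by $C\iint_Z|\mathsf DU||\mathsf Dz|\,dy\,ds/s$. Thus (9) follows from the two estimates
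$$\iint_Z|\mathsf DU|^2\,\frac{dy\,ds}s\lesssim\lambda^2|B|,\qquad\iint_Z|\mathsf Dz|^2\,\frac{dy\,ds}s\lesssim1.\tag{11}$$

*Step 4: the estimate for $U$.* If $y\in Z_s$, then $B(y,\sqrt s/2)\subset Z'_s$. If $x\in Z'_s$, then $B(x,\sqrt s/2)\subset B(e,3\sqrt s)$ for some $e\in E$. Hence
$$\int_{Z_s}|\mathsf DU|^2\,dy\le\int_{Z_s'}\langle\mathsf DU(s)\rangle^2_{2,B(x,\sqrt s/2)}\,dx\le6^n\lambda^2|Z'_s| .$$
Integrate against $ds/s$ and use (8).

*Step 5: the estimate for $z$.* The contribution of $\sqrt s\,\partial_sz$ is bounded by (10). For $\nabla z$, take a Lipschitz function $\psi$ of $\delta$ with $1_Z\le\psi\le1_{Z'}$ and $|\nabla\psi|\lesssim s^{-1/2}1_{Z'}$. Fix $s$ and put $\zeta=z(s)-z(0)$. Testing $L^*z(s)$ against $\psi^2\zeta$ gives
$$\int\psi^2A\nabla z\cdot\overline{\nabla z}=(\psi^2\zeta,L^*z)+\int A\big(\psi\nabla z(0)-2\zeta\nabla\psi\big)\cdot\psi\overline{\nabla z}.$$
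By ellipticity and Young's inequality,
$$\int_{Z_s}|\nabla z|^2\,dy\lesssim\int_{Z'_s}\Big(|\nabla z(0)|^2+\frac{|\zeta|^2}s+s|L^*z|^2\Big)dy .$$
Moreover, $|\zeta(y)|^2/s\le\int_0^\infty|\partial_\sigma z(y,\sigma)|^2d\sigma$, and this bound does not depend on $s$. Integrate against $ds/s$, using (8) for the first two terms. The result is at most a constant times the left side of (10). This proves (11). ∎

The next lemma produces the lower exponent $p_w$.

**Lemma 4.** *Let $p_w<p_0<q$ and $u\in W^{1,2}$. Then, pointwise,*
$$Nu\lesssim H:=\big(M_w|\nabla u|^{p_0}\big)^{1/p_0}.$$

*Proof.* The condition $p_0>p_w$ gives $w\in A_{p_0}$ and $1/p_0-1/\widehat p_-<1/(nr_w)$. Choose $a\in(\widehat p_-,q)$ and $\nu>nr_w$ with
$$\mu:=\nu\,(1/p_0-1/a)_+<1 .$$
We first prove the weighted Poincaré–Sobolev inequality
$$\langle u-u_B\rangle_{a,B,w}\lesssim r\,\langle\nabla u\rangle_{p_0,B,w},\tag{12}$$
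where $B$ has radius $r$ and $u_B$ is the Lebesgue mean of $u$ on $B$. Normalize so that $\langle\nabla u\rangle_{p_0,B,w}=1$. For a.e. $y\in B$,
$$|u(y)-u_B|\lesssim\int_B\frac{|\nabla u(y')|}{|y-y'|^{n-1}}\,dy'\lesssim r\sum_{k\ge0}2^{-k}g_k(y),\qquad g_k(y)=\langle1_B\nabla u\rangle_{1,B(y,2^{1-k}r)} .$$
Since $g_k\le M(1_B\nabla u)$, we have $\langle g_k\rangle_{p_0,B,w}\lesssim1$. By (1), with $\ell=p_0$ and then $\ell=\nu/n$,
$$g_k(y)\lesssim\Big(\frac{w(B)}{w(B(y,2^{1-k}r))}\Big)^{1/p_0}\lesssim2^{k\nu/p_0}.$$
These two bounds and Hölder's inequality give $\langle g_k\rangle_{a,B,w}\lesssim2^{k\mu}$. Summing in $k$ proves (12).

Now fix $x$ and $s=2t^2$, and let $B=B(x,3\sqrt s)$. By (12) and telescoping,
$$\langle u-u_B\rangle_{a,2^jB,w}\lesssim2^jtH(x),\qquad j\ge0.$$
Since $q>p_-r_w$, we can choose $\rho\in(p_-,2)$ with $w\in A_{q/\rho}$. Put $g=e^{-t^2L}(u-u_B)=U(t^2)-u_B$. By (1) and (5),
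$$\langle g\rangle_{\rho,2^jB}\lesssim\langle g\rangle_{q,2^jB,w}\lesssim2^{j(\theta+1)}tH(x).$$
Finally, $t\nabla U(s)=t\nabla e^{-t^2L}g$ and $t^2\partial_sU(s)=-Q_{1,t}g$, because both operators annihilate constants. Applying (4) with exponents $\rho$ and $2$ gives $\langle\mathsf DU(s)\rangle_{2,B}\lesssim H(x)$. ∎

## 4. Proof of Theorem 1(a)

Choose $p_0$ with $p_w<p_0<\min\{p,q\}$, and $b\in(2,p_+)$ with $p<b/s_w$. For $f\in L^q(w)$, put
$$F(\cdot,t)=Q_{1/2,t}f,\qquad H=\big(M_w|Rf|^{p_0}\big)^{1/p_0}.$$

*Step 1: control of $\mathcal AF$.* We claim that there is a constant $K$ such that every ball $B$, of radius $r$, satisfies
$$\big|\{x\in B:\mathcal A^rF(x)\le K\langle H\rangle_{1,B}\}\big|\ge|B|/4.\tag{13}$$

First let $f=L^{1/2}u\in V$. Then $Rf=\nabla u$ and $F=tLe^{-t^2L}u$. The set $E=\{x\in B:H(x)\le2\langle H\rangle_{1,B}\}$ has measure at least $|B|/2$. Lemmas 3 and 4 give
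$$\int_E(\mathcal A^rF)^2\lesssim\langle H\rangle_{1,B}^2|B|,$$
and (13) follows from Chebyshev's inequality.

For general $f$, take $f_k\in V$ tending to $f$ in $L^q(w)$, with associated functions $F_k$ and $H_k$. Since $p_0<q$, we have $H_k\to H$ in $L^q(w)$, and so $\langle H_k\rangle_{1,B}\to\langle H\rangle_{1,B}$. For each $t$, $F_k(\cdot,t)\to F(\cdot,t)$ in $L^q(w)$, so Fatou's lemma gives $\mathcal A^rF\le\liminf_k\mathcal A^rF_k$. The points that belong to the set in (13) for infinitely many $f_k$ form a set of measure at least $|B|/4$. All these points belong to the set in (13) for $f$. This proves the claim.

Since $\langle H\rangle_{1,B}\le MH$ on $B$, Lemma 2 yields
$$\|\mathcal AF\|_{L^2(\omega)}\lesssim\|MH\|_{L^2(\omega)}\qquad\text{for all }\omega\in A_\infty.\tag{14}$$

*Step 2: from $\mathcal AF$ to $S_mf$.* Let $\beta=(b/2)'$ and $\omega\in RH_\beta$. We show that, for $g\in L^q(w)$ and $0<t\le2\tau$,
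$$\int|Q_{m,\tau}g|^2\,\omega_t\lesssim\int|g|^2\,\omega_\tau.\tag{15}$$
Write $B_x=B(x,\tau)$. By Jensen's inequality, the reverse Hölder inequality and doubling,
$$\langle\omega_t\rangle_{\beta,B_x}\lesssim\langle\omega\rangle_{\beta,3B_x}\lesssim\omega_\tau(x).$$
Averaging over the balls $B_x$, and then using Hölder's inequality and (4), we obtain
$$\int|Q_{m,\tau}g|^2\omega_t\le\int\langle Q_{m,\tau}g\rangle_{b,B_x}^2\langle\omega_t\rangle_{\beta,B_x}\,dx\lesssim\sum_{j\ge1}e^{-c4^j}\int\langle g\rangle^2_{2,2^jB_x}\,\omega_\tau(x)\,dx .$$
By doubling, $\omega_\tau(x)\le C^j\omega_\tau(y)$ for $y\in2^jB_x$. Fubini's theorem now gives (15).

Formula (6) with $\alpha=m$, extended by continuity to $L^q(w)$, reads
$$Q_{m,t}f=\frac{2^{m+3/2}}{\sqrt\pi}\int_0^\infty\kappa^{-2m-1}\,Q_{m,\tau}F(\cdot,\tau)\,d\sigma,\qquad\tau=\frac{\kappa t}{\sqrt2}.$$
Apply (2), Minkowski's inequality and (15), noting that $dt/t=d\tau/\tau$ for fixed $\sigma$. Together with (14), this gives
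$$\|S_mf\|_{L^2(\omega)}\lesssim\Big(\int_0^\infty\kappa^{-2m-1}d\sigma\Big)\|\mathcal AF\|_{L^2(\omega)}\lesssim\|MH\|_{L^2(\omega)} .$$

*Step 3: extrapolation.* Apply (F4) with $p_1=2$. Since $p>p_0>r_w$,
$$\|S_mf\|_{L^p(w)}\lesssim\|MH\|_{L^p(w)}\lesssim\|H\|_{L^p(w)}\lesssim\|Rf\|_{L^p(w)}.$$
This proves (a). ∎

## 5. Proof of Theorem 1(b)

Choose $b\in(2,q_+)$ with $p<b/s_w$. By (F4) with $p_1=1$, it suffices to prove
$$\int|Rf|\,\omega\lesssim\int Sf\,\omega\qquad\text{for all }\omega\in RH_{b'}.\tag{16}$$
Fix such an $\omega$. Choose an integer $m\ge1$ with $\omega(2^jB)\lesssim2^{jm}\omega(B)$ for all balls $B$ and all $j\ge0$. Put
$$\Theta_t=(RQ_{m,t})^*=(t^2L^*)^me^{-t^2L^*}R^* .$$

*Step 1: two unweighted bounds.* We have $p_-(L^*)<b'<2$. So part (a) applies to $L^*$, with weight $1$ and both exponents equal to $b'$. Combining it with (F3) for $L^*$ on $L^{b'}$ and for $L$ on $L^b$, we get, for vector fields $G\in L_c^\infty$,
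$$\|\mathcal A(\Theta_tG)\|_{b'}\lesssim\|\nabla(L^*)^{-1/2}R^*G\|_{b'}\lesssim\|G\|_{b'}.\tag{17}$$
Next, (6) with $\alpha=m-\frac12$ gives
$$RQ_{m,t}=t\nabla Q_{m-1/2,t}=\frac2{\sqrt\pi}\int_0^\infty\kappa^{-2m-1}\,(\kappa t\,\nabla Q_{m,\kappa t})\,d\sigma .$$
Let $X,Y$ be closed sets at distance $d>0$, and let $\gamma=n/b'-n/2$. By (3),
$$\|1_X\,\tau\nabla Q_{m,\tau}1_Y\|_{L^2\to L^b}\lesssim\tau^{-\gamma}e^{-cd^2/\tau^2}\lesssim d^{-\gamma}(\tau/d)^m .$$
Since $\int_0^\infty\kappa^{-m-1}d\sigma<\infty$, integrating and taking adjoints gives
$$\|1_Y\Theta_t1_X\|_{L^{b'}\to L^2}\lesssim d^{-\gamma}(t/d)^m.\tag{18}$$

*Step 2: a local bound.* Let $G\in L_c^\infty$ satisfy $|G|\le\omega$, and let $B$ be a ball of radius $r$. Write $G=\sum_{j\ge1}G_j$, where $G_1=1_{4B}G$ and $G_j=1_{2^{j+1}B\setminus2^jB}\,G$ for $j\ge2$. By (17) and the reverse Hölder inequality,
$$\langle\mathcal A^r(\Theta_tG_1)\rangle_{b',B}\lesssim\langle\omega\rangle_{b',4B}\lesssim\langle\omega\rangle_{1,B}.$$
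For $j\ge2$, Fubini's theorem, (18) and the choice of $m$ give
$$\begin{aligned}\langle\mathcal A^r(\Theta_tG_j)\rangle_{2,B}
&\le\Big(\frac1{|B|}\int_0^r\|\Theta_tG_j\|^2_{L^2(2B)}\frac{dt}t\Big)^{1/2}\\
&\lesssim2^{j(n/2-m)}\langle\omega\rangle_{b',2^{j+1}B}\lesssim2^{-jn/2}\langle\omega\rangle_{1,B}.\end{aligned}$$
Summing in $j$ yields $\int_B\mathcal A^r(\Theta_tG)\,dx\lesssim\omega(B)$.

It follows that the set $X=\{x\in B:\mathcal A^r(\Theta_tG)(x)>K\omega(x)\}$ satisfies $\omega(X)\lesssim K^{-1}\omega(B)$. By (1), $|X|\le|B|/2$ for some $K$ independent of $B$ and $G$. So Lemma 2 applies with $F=\Theta_tG$ and $H=K\omega$.

*Step 3: duality.* By (7), the boundedness of $R$ on $L^q(w)$, and Lemma 2,
$$|(Rf,G)|=\lim_{\varepsilon\to0}|(RC_\varepsilon f,G)|\le c_m\iint|Q_{1,t}f|\,|\Theta_tG|\,\frac{dy\,dt}t\lesssim\int Sf\,\omega .$$
Take $G=\min\{\omega,k\}\,1_{B(0,k)}\,Rf/|Rf|$, with $G=0$ where $Rf=0$, and let $k\to\infty$. This proves (16), and hence (b).

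For $p_w<p<q_+/s_w$, parts (a) and (b) show that $H^p_{S,q}(w)$ and $H^p_{R,q}(w)$ are completions of the same subspace of $L^q(w)$ under equivalent norms. Theorem 1 is proved. ∎

## 6. The companion identification with $L^p(w)$

The proof in [P] also relies on [P, Theorem 1.1], which we did not need. For completeness, we give a direct argument for it.

Let $\varphi(z)=z^me^{-z}$ or $z^me^{-\sqrt z}$, with $m\ge0$ an integer. Let $\mathcal Tf$ be one of
$$\mathcal A(\varphi(t^2L)f)\ \ (m\ge1),\qquad\mathcal A(t\nabla_y\varphi(t^2L)f),\qquad\mathcal A(t\nabla_{y,t}\varphi(t^2L)f),$$
or, with $m=0$, the maximal function $\sup_{|x-y|<t}\langle\varphi(t^2L)f\rangle_{2,B(y,t)}$. The assertion is that, for $w\in A_\infty$ and $p,q\in(p_-r_w,p_+/s_w)$,
$$\|\mathcal Tf\|_{L^p(w)}\approx\|f\|_{L^p(w)},\qquad f\in L^q(w).$$
Taking completions then gives $H^p_{\mathcal T,q}(w)=L^p(w)$.

The boundedness of $\mathcal T$ on $L^p(w)$ in this range is an earlier result [MP1, Theorems 1.12–1.13; MP2, Proposition 7.1]. We quote it, as [P] does. It remains to prove the lower bound.

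Suppose first that $\mathcal T$ is a square function. For $f,g\in L^2$, Calderón's formula gives
$$(f,g)=c\int_0^\infty\big(\varphi(t^2L)f,\ t^2L^*e^{-t^2L^*}g\big)\frac{dt}t=c\int_0^\infty\big(A\,t\nabla\varphi(t^2L)f,\ t\nabla e^{-t^2L^*}g\big)\frac{dt}t .$$
By Fubini's theorem and Cauchy–Schwarz,
$$|(f,g)|\lesssim\int\mathcal Tf\cdot\mathcal T'g\,dx,\qquad\mathcal T'g=\mathcal A(t\nabla_{y,t}e^{-t^2L^*}g).$$
The quoted upper bound for $L^*$ shows that $\mathcal T'$ is bounded on $L^{p'}(w^{1-p'})$ and on $L^{q'}(w^{1-q'})$, since the admissible ranges are dual to each other [AM1, Lemma 4.4]. For $g\in L_c^\infty$, the last inequality therefore extends by continuity to all $f\in L^q(w)$. Hölder's inequality and duality give $\|f\|_{L^p(w)}\lesssim\|\mathcal Tf\|_{L^p(w)}$.

Suppose now that $\mathcal T$ is a maximal function. For $f\in L^2$, the means of $\varphi(t^2L)f$ over $B(x,t)$ tend to $f(x)$ in $L^2(dx)$ as $t\to0$. Hence $|f|\le\mathcal Tf$ a.e. This extends by continuity to $f\in L^q(w)$. ∎
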